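# Bose Selection and the Limiting Steady State of Driven-Dissipative Ideal Bose Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article studies the steady state of $N$ non-interacting bosons that move among finitely many one-particle states at rates violating detailed balance. In [Vorberg, Wustmann, Ketzmerick, and Eckardt, Physical Review Letters, 111: 240405, 2013], a mean-field closure led to the prediction known as *Bose selection*: for large $N$, a set of states determined by the rates becomes macroscopically occupied, while all other occupations stay bounded. We prove this for the exact steady state and for *all positive rates*, although no formula for that state is known. For generic rates we also determine the *limit law of the steady state*. With three or more selected states, the condensate fractions remain random. Their law is the unique solution of an elliptic problem posed on the first integrals of a Lotka–Volterra flow, which need not be integrable or ergodic. Given the fractions, the other occupations are independent and geometric. The starting point is the harmonic-sum test function that Kim and Seo introduced for non-reversible inclusion processes.

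**Contents.** 1. Introduction. 2. Condensation of Ideal Bose Gases. 3. Main Results. 4. Bose Selection for Positive Rates. 5. Behavior of the Non-selected States. 6. Derivation of the Averaged Equation. 7. Uniqueness of the Limit. 8. Appendix.

## 1. Introduction

Condensation, the accumulation of a positive fraction of a conserved quantity in a few states, is found in quantum gases, in zero-range processes [9], and in attractive particle systems [5, 11, 13, 14]. This article deals with condensation in an *ideal Bose gas kept away from equilibrium*. The model is defined in Section 2.1.

### 1.1. Bose selection

Consider $N$ non-interacting bosons, weakly coupled to heat baths of different temperatures, or to one bath and a periodic drive. In the Born–Markov description [17, 18], their occupation numbers form a Markov chain. In equilibrium the particles condense in the ground state. Out of equilibrium, energy no longer singles out a state, and two questions arise:

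- Which states are macroscopically occupied, and what are their mean occupations?
- What is the joint law of the occupation numbers for large $N$?

#### Earlier work and contributions

Vorberg, Wustmann, Ketzmerick, and Eckardt [17] predicted that several states, generically an odd number, can condense together. Their theory, developed further in [18], rests on approximate closures of the moment equations and on simulations. Knebel, Weber, Krüger, and Frey [15] identified the selected states with the support of an optimal strategy in a zero-sum game. They analyzed the Lotka–Volterra equation that describes the gas for times of order $1/N$ (see also [1]). That analysis does not determine the steady state, since it lets $N\to\infty$ before $t\to\infty$. Brandl and Brandt [7] obtained a related stationary result for an urn, in a regime corresponding to spontaneous jump rates larger than ours by a factor of order $N$.

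To our knowledge, Bose selection has been proved for the steady state only in cases where that state is explicit (Section 2.2). ***Our first contribution is a proof of Bose selection for all positive rates, with an error of order one in the mean occupations.***

Concerning the second question, Barré, Fernandez, and Panel [2] proved an averaging theorem, including convergence of stationary measures, for a cyclic system with three states. A heuristic treatment of related models is in [8]. ***Our second contribution is to identify the limit of the steady state for generic rates and any number of states.*** The limit differs from the independent geometric law that underlies the mean-field closure.

#### Main difficulty: two time scales without reversibility

There are two obstacles.

1. The steady state has no known formula, and its moment equations do not close.
2. The condensates follow a conservative flow at speed $N$, while their law is decided by noise of order one. Classical averaging [10] needs a description of the orbits of the flow. With five or more condensates, no such description is available in general.

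### 1.2. Inclusion processes

In an inclusion process, a particle moves from $x$ to $y$ at rate $r(x,y)\eta_x(d_N+\eta_y)$. Kim and Seo [14] proved, without a formula for the invariant measure, that all particles gather at one site if the rates are positive and $d_N$ decays like a sufficiently high power of $1/N$. Their idea has two parts. They use the test function
$$\sum_x\alpha_x\Big(1+\frac12+\dots+\frac1{\eta_x}\Big),$$
with weights obtained from a theorem of the alternative for the skew-symmetric part of $r$. They also multiply the invariant measure by $\prod_x\eta_x$, which makes it almost harmonic for a reversed chain.

#### Comparison between inclusion processes and Bose gases

The Bose gas corresponds to $d_N=1$, and it behaves differently. In [14], configurations with several heavily occupied sites are negligible, whereas here they can carry almost all the mass. Both parts of the idea still apply. The generator acts on harmonic sums by an exact formula, which yields selection. The weight $\prod_x\eta_x$ removes the fast drift from an energy estimate, which yields regularity of the limit.

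We also borrow three other ideas. The use of Tucker's theorem to define the selected states is from [15]. Sobolev first integrals are used to treat large drifts in [3, 4]. Regularity of an invariant measure is deduced from integrability of the drift against that measure in [6].

## 2. Condensation of Ideal Bose Gases

This section defines the model and states the prediction. New results begin in Section 3.

### 2.1. Driven-dissipative ideal Bose gases

Let $S$ be a finite set with $|S|\ge2$. Fix rates $r(x,y)>0$ for $x\ne y$, and put $r(x,x)=0$. Write $\mathbb N=\{0,1,\dots\}$ and $\mathcal H_N=\{\eta\in\mathbb N^S:\sum_x\eta_x=N\}$.

**Definition 2.1.** The *ideal Bose gas* is the Markov chain on $\mathcal H_N$ with generator
$$\mathcal L_Nf(\eta)=\sum_{x,y\in S}r(x,y)\,\eta_x(1+\eta_y)\,\{f(\sigma^{x,y}\eta)-f(\eta)\},$$
where $\sigma^{x,y}$ moves one particle from $x$ to $y$. Its unique invariant law $\mu_N$ is the *steady state*. We write $\mu_N[f]$ for expectations.

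For $u\in\mathbb R^S$, set
$$g_y(u)=\sum_xr(x,y)u_x,\qquad \ell_y(u)=\sum_xr(y,x)u_x,\qquad\lambda_y=\sum_xr(y,x).$$
Let $A$ be the skew-symmetric matrix $A_{yx}=r(x,y)-r(y,x)$, so that $(Au)_y=g_y(u)-\ell_y(u)$. The number $\eta_y$ increases at rate $(1+\eta_y)g_y(\eta)$ and decreases at rate $\eta_y(\lambda_y+\ell_y(\eta))$. Hence
$$\mathcal L_N\eta_y=\eta_y(A\eta)_y+g_y(\eta)-\lambda_y\eta_y.\tag{2.1}$$

### 2.2. The selection conjecture

#### Two explicit cases

If $e^{-E_x}r(x,y)=e^{-E_y}r(y,x)$ for some energies $E_x$, then $\mu_N(\eta)\propto e^{-E\cdot\eta}$. If $A\mathbf 1=0$, then $\mu_N$ is uniform. See [11] for both facts. No formula is known for general rates.

#### Selected states

Let $\mathcal K$ be the set of probability vectors $u$ on $S$ with $Au\le0$. By Tucker's theorem (Lemma 8.1), we can fix $c\in\mathcal K$ such that $\gamma=-Ac$ satisfies $c_x+\gamma_x>0$ for every $x$. Since $c\cdot\gamma=0$, the sets
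$$S_\star=\{x:c_x>0\},\qquad S_\circ=\{z:\gamma_z>0\}$$
partition $S$. We call $S_\star$ the set of *selected states*, and put $\Lambda=\sum_xc_x\lambda_x$.

Every $u\in\mathcal K$ satisfies $0\le\gamma\cdot u=c\cdot Au\le0$. Thus $u$ vanishes on $S_\circ$ and $Au$ vanishes on $S_\star$. In particular, $S_\star$ does not depend on the choice of $c$. Our second result uses the following condition.

**(UQ)** The set $\mathcal K$ consists of the single point $c$.

Let $A_\star$ be the restriction of $A$ to $S_\star\times S_\star$. Then (UQ) is equivalent to
$$\ker A_\star=\mathbb Rc.\tag{2.2}$$
Indeed, $\mathcal K\subset\ker A_\star$. Conversely, if $v\in\ker A_\star$ and $\varepsilon$ is small, the normalization of $c+\varepsilon v$ lies in $\mathcal K$.

Skew-symmetric matrices have even rank, so (UQ) forces $|S_\star|$ to be odd. The condition holds whenever all principal minors of $A$ of even order are non-zero. It therefore holds for Lebesgue-almost all rates.

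**Conjecture 2.2 (Bose selection [17, 18, 15]).** *As $N\to\infty$, the mean occupation $\mu_N[\eta_x]$ is of order $N$ for $x\in S_\star$ and is bounded for $x\in S_\circ$. Under* (UQ), $\mu_N[\eta_x]/N\to c_x$.

## 3. Main Results

### 3.1. Main result 1: Bose selection

**Theorem 3.1.** *There is a constant $C$, depending only on the rates, such that the following hold for all $N\ge1$.*

1. $\sum_{z\in S_\circ}\gamma_z\,\mu_N[\eta_z]\le\Lambda$.
2. $\operatorname{dist}(\mu_N[\eta],N\mathcal K)\le C$. *In particular, $|\mu_N[\eta_x]-Nc_x|\le C$ under* (UQ).
3. *For $0<\delta\le1/2$,*
$$\mu_N\Big(1+\min_{x\in S_\star}\eta_x\le\delta N\Big)\le C\delta\log\frac1\delta.$$

*Consequently, Conjecture 2.2 holds.*

Part (3) goes beyond the conjecture. It shows that the selected states are occupied *simultaneously*, so the mean values are not produced by one condensate that visits them in turn.

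**Remark 3.2.** Part (1) has no hidden constant, so it also applies when $|S|$ grows with $N$. For example, suppose that a state $o$ satisfies $r(z,o)-r(o,z)\ge a>0$ and $r(o,z)\le b$ for all $z\neq o$. Then $\mu_N[\eta_o]\ge N-(b/a)|S|$, which gives condensation at all densities above $b/a$.

### 3.2. Main result 2: the limit of the steady state

Assume (UQ). Fix $o\in S_\star$ and put $k=|S_\star|-1$.

#### The flow of the condensates

Let $\Sigma$ be the set of probability vectors on $S$ whose support is exactly $S_\star$. The coordinates $(u_x)_{x\in S_\star\setminus\{o\}}$ identify $\Sigma$ with an open simplex in $\mathbb R^k$, which is a point if $k=0$. Let $e_x$ be the coordinate vectors, with $e_o=0$. Put $e_{xy}=e_y-e_x$, and let $\partial_{xy}$ be the derivative in the direction $e_{xy}$.

From now on, $\sum_{x,y}$ runs over ordered pairs of distinct selected states. Define
$$a_{xy}=r(x,y)u_xu_y,\qquad V=\sum_{x,y}a_{xy}e_{xy},\qquad G=-\sum_{x\in S_\star}c_x\log u_x,\qquad w=\prod_{x\in S_\star}\frac1{u_x}.$$
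Then $V_x=u_x(Au)_x$ is the Lotka–Volterra field, and $V\cdot\nabla G=-\gamma\cdot u=0$. The sublevel sets of $G$ are compact and convex. Hence $V$ generates a global flow $\Phi_t$ on $\Sigma$ with relatively compact orbits.

The product $wa_{xy}$ does not involve $u_x$ or $u_y$, so
$$wa_{xy}\ \text{ is constant in the direction }e_{xy}.\tag{3.1}$$
Thus $\operatorname{div}(wV)=0$, and the flow preserves the measure $\nu(du)=w(u)\,du$.

For $z\in S_\circ$, let
$$m_z(u)=\int_{-\infty}^0g_z(\Phi_tu)\exp\Big\{\int_t^0(A\Phi_su)_z\,ds\Big\}\,dt.\tag{3.2}$$
This function is finite and continuous by Lemma 5.3.

#### The averaged equation

For $x\in S_\star$ and $n\in\mathbb R^{S_\circ}$, put
$$B_x(u,n)=g_x(u)-\lambda_xu_x+u_x\sum_{z\in S_\circ}(A_{xz}-A_{xo})\,n_z.$$
Let $B(u,n)=\sum_xB_x(u,n)e_x$, and write $B$ for the continuous vector field $B(u,m(u))$. For $k\ge2$, define
$$\Gamma(\phi,f)=\frac12\sum_{x,y}a_{xy}\,\partial_{xy}\phi\,\partial_{xy}f,\qquad \mathcal B(\phi,f)=\int_\Sigma\big\{\phi\,B\cdot\nabla f-\Gamma(\phi,f)\big\}\,d\nu.$$
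Let $\mathcal F$ be the space of *first integrals*, that is, of $f\in W^{1,2}_{\rm loc}(\Sigma)$ with $V\cdot\nabla f=0$ almost everywhere. Let $\mathcal F_c$ consist of those with compact support.

**Definition 3.3.** A *solution of the averaged equation* is a function $\phi\in\mathcal F$ with $\phi\ge0$ and $\int\phi\,d\nu=1$, such that $\mathcal B(\phi,f)=0$ for all $f\in\mathcal F_c$.

The geometric law with mean $m$ gives mass $m^j/(1+m)^{j+1}$ to $j\in\mathbb N$.

**Theorem 3.4.** *Assume* (UQ). *Under $\mu_N$, the pair*
$$\big((\eta_x/N)_{x\in S_\star},\,(\eta_z)_{z\in S_\circ}\big)$$
*converges in law to a pair $(u,n)\in\Sigma\times\mathbb N^{S_\circ}$ described as follows.*

1. *Given $u$, the variables $n_z$ are independent and geometric with means $m_z(u)$.*
2. *If $|S_\star|\ge3$, the averaged equation has exactly one solution $\phi$. It is positive almost everywhere, and $u$ has law $\phi\,d\nu$.*

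Thus, with three or more condensates, the fractions have mean $c$ but fluctuate over the whole simplex.

**Corollary 3.5.** *Assume* (UQ).

1. *If $S_\star=\{o\}$, then $m_z=r(o,z)/(r(z,o)-r(o,z))$ and $\mu_N[\eta_z]\to m_z$.*
2. *If $|S_\star|=3$, each curve $\{G=s\}$ with $s>G(c)$ is a periodic orbit. Let $[\,\cdot\,]_s$ denote the time average over it. For any fixed $s_0>G(c)$,*
$$\phi(u)\ \propto\ \exp\int_{s_0}^{G(u)}\frac{\big[\Lambda-\gamma\cdot m-\sum_{x\in S_\star}c_xg_x/u_x\big]_s}{[\Gamma(G,G)]_s}\,ds.$$
3. *For $z\in S_\circ$, the limit law of $\eta_z$ is geometric if and only if $r(x,z)/r(z,x)$ is the same for all $x\in S_\star$.*

**Remark 3.6.** We do not identify the limit law when (UQ) fails. When $|S_\star|\ge3$, we prove that the non-selected occupations have bounded means and converge in law, but we do not claim that their means converge.

## 4. Bose Selection for Positive Rates

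In this section we prove Theorem 3.1. Let $H(j)=1+\frac12+\dots+\frac1j$, with $H(0)=0$. Following [14], we use the test function
$$F(\eta)=\sum_{x\in S_\star}c_x\{H(N)-H(\eta_x)\}\ge0.$$
We write $\Delta f$ for the change of $f$ in one jump. A jump from $x$ to $y$ has $\Delta F=c_x/\eta_x-c_y/(1+\eta_y)$, so $|\Delta F|\le1$.

**Lemma 4.1.** *For every $y\in S$,*
$$\mathcal L_NH(\eta_y)=(A\eta)_y-\lambda_y+\mathbf 1\{\eta_y=0\}(\lambda_y+\ell_y(\eta)).\tag{4.1}$$
*Consequently,*
$$\mathcal L_NF\le\Lambda-\gamma\cdot\eta,\tag{4.2}$$
*with equality when no selected state is empty.*

*Proof.* An arrival at $y$ has rate $(1+\eta_y)g_y(\eta)$ and adds $1/(1+\eta_y)$. If $\eta_y>0$, a departure has rate $\eta_y(\lambda_y+\ell_y(\eta))$ and subtracts $1/\eta_y$. This gives (4.1). For (4.2), multiply by $-c_y$, sum over $y$, and use $c\cdot A\eta=\gamma\cdot\eta$. ∎

*Proof of Theorem 3.1.* Integrating (4.2) against $\mu_N$ proves (1). Integrating (4.1) gives $(A\mu_N[\eta])_y\le\lambda_y$ for all $y$. Lemma 8.2, applied to $\mu_N[\eta]/N$, then proves (2).

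For (3), let $Q(\eta)$ be the sum, over all jumps from $\eta$, of the rate times $(\Delta F)^2$. For $L\ge1$, the function $\chi(s)=((L-s)^+)^2/(2L)$ is convex. It satisfies $-1\le\chi'\le0$ on $[0,\infty)$ and $\chi''=1/L$ on $[0,L)$. By (4.2),
$$\mathcal L_N\chi(F)\ge-\Lambda+\frac{Q}{2L}\mathbf 1\{F\le L-1\}.$$
Stationarity gives
$$\mu_N\big[Q\,\mathbf 1\{F\le L-1\}\big]\le2\Lambda L.\tag{4.3}$$

We now show that $Q$ is large when a selected state is nearly empty. Let $y\in S_\star$ minimize $\eta_y$, and put $\underline\eta=1+\eta_y$. Let $c_0=\min_{S_\star}c_x$ and $\delta_0=c_0/(2|S|)$, and suppose that $\underline\eta\le\delta_0N$. A most occupied state $x$ has $\eta_x\ge N/|S|$, so $x\ne y$. The jump from $x$ to $y$ has rate at least $N\underline\eta/C$, and
$$\Delta F\le\frac{|S|}N-\frac{c_0}{\underline\eta}\le-\frac{c_0}{2\underline\eta}.$$
Hence $Q\ge N/(C\underline\eta)$. Moreover, for every configuration,
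$$F\le1+\log^+(N/\underline\eta).\tag{4.4}$$

Let $2^{-j}\le\delta_0$. On the event $\{2^{-j-1}N<\underline\eta\le2^{-j}N\}$ we have $F\le j+2$ and $Q\ge2^j/C$. By (4.3), this event has probability at most $C(j+3)2^{-j}$. Summing over $j$ proves (3) for small $\delta$, and enlarging $C$ covers the other values. ∎

Part (3) and (4.4) also give
$$\sup_N\mu_N[F]<\infty.\tag{4.5}$$

## 5. Behavior of the Non-selected States

We assume (UQ) from now on, and take $N$ large. Constants may depend on the rates, on fixed smooth functions, and on the parameters $L,p,q$ below, but not on $N$.

### 5.1. The fast dynamics

**Notation 5.1.** For $\eta\in\mathcal H_N$, let
$$n=(\eta_z)_{z\in S_\circ},\qquad |n|=\sum_zn_z,\qquad Z=1+|n|.$$
Let $u=u(\eta)\in\overline\Sigma$ have coordinates $u_x=\eta_x/N$ for $x\in S_\star\setminus\{o\}$. Thus $u_o=(\eta_o+|n|)/N$, so the non-selected particles are counted with $o$.

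There are three types of jumps.

- **Type I.** A jump from $x$ to $y$ within $S_\star$ has rate $N^2a_{xy}(u)+O(NZ)$.
- **Type II.** Jumps from $S_\star$ to $z\in S_\circ$ have total rate $N(1+n_z)g_z(u)+O(Z^2)$. The reverse jumps have total rate $Nn_z\ell_z(u)+O(Z^2)$.
- **Type III.** Jumps within $S_\circ$ have total rate $O(Z^2)$.

In particular,
$$u\text{ moves only by the steps }e_{xy}/N,\text{ at rates }N^2a_{xy}(u)+O(NZ).\tag{5.1}$$

By Theorem 3.1, the laws of $(u,n)$ under $\mu_N$ are tight, and every limit point is carried by $\Sigma\times\mathbb N^{S_\circ}$. In Sections 5 and 6 we fix a subsequence along which they converge to a law $\Pi$. Let $\pi$ be the first marginal of $\Pi$. The goal of this section is the following.

**Proposition 5.2.** *The law $\pi$ is invariant under the flow. Under $\Pi$, given $u$, the $n_z$ are independent and geometric with means $m_z(u)$.*

The growth rate $(Au)_z$ of a non-selected state can be positive on part of an orbit. The next lemma corrects for this. A dot denotes the derivative along the flow.

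**Lemma 5.3.** *For each $z\in S_\circ$ there is a smooth $h_z>0$ on $\Sigma$ with*
$$V\cdot\nabla h_z=-\{(Au)_z+\gamma_z\}h_z.\tag{5.2}$$
*The function $m_z$ is finite and continuous, and*
$$\dot m_z=(Au)_zm_z+g_z.\tag{5.3}$$

*Proof.* The vector $(A_{zy}+\gamma_z)_{y\in S_\star}$ is orthogonal to $c$. By (2.2), there is $\beta\in\mathbb R^{S_\star}$ with $\sum_x\beta_xA_{xy}=-A_{zy}-\gamma_z$ for all $y\in S_\star$. Then $h_z=\prod_xu_x^{\beta_x}$ satisfies (5.2). Formula (3.2) becomes
$$m_z(u)=\frac1{h_z(u)}\int_{-\infty}^0e^{\gamma_zt}(h_zg_z)(\Phi_tu)\,dt.$$
The integral converges uniformly on sublevel sets of $G$. Differentiating it along the flow gives (5.3). ∎

### 5.2. Localization and moment bounds

Theorem 3.1 controls only the first moment of $Z$. We obtain higher moments after discarding a set of trajectories whose probability tends to zero.

Fix $L>0$. Since $H(N)-H(j)\ge\log\frac{N+1}{j+1}$, on $\{F\le L+2\}$ we have $\eta_x\ge N/C$ for all $x\in S_\star$. On that set, $u$ lies in a compact set $K\subset\Sigma$, and
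$$|\Delta F|\le C/N,\qquad|\mathcal L_NF|\le CZ,\qquad F=G(u)+O(Z/N).\tag{5.4}$$
Define
$$\mathcal R_N^L=\{F\le L+1,\ Z\le\sqrt N\},\qquad Y=1+\sum_{z\in S_\circ}h_z(u)n_z,$$
with $Y=1$ if $u\notin\Sigma$. On $\{F\le L+2\}$ we have $Z/C\le Y\le CZ$. Let $\gamma_0=\min_{S_\circ}\gamma_z$, or $\gamma_0=1$ if $S_\circ$ is empty.

**Lemma 5.4.** *Let $p\ge2$. On $\mathcal R_N^L$,*
$$\mathcal L_NY^p\le N(C-\gamma_0Y^p),\qquad\sum_{\rm jumps}{\rm rate}\cdot|\Delta Y^p|\le CNY^p.$$

*Proof.* Jumps of types I, II and III change $Y$ by $O(Z/N)$, by $\pm h_z(u)+O(Z/N)$, and by $O(1)$, respectively. Thus $|\Delta Y|\le C$ and $\sum{\rm rate}\cdot|\Delta Y|\le CNY$, which gives the second bound.

By Taylor expansion and (5.2),
$$\begin{aligned}\mathcal L_NY&=N\sum_z\Big\{n_z\,V\cdot\nabla h_z+h_z\big((Au)_zn_z+g_z\big)\Big\}+O(Z^2)\\&=N\sum_zh_z(g_z-\gamma_zn_z)+O(Z^2).\end{aligned}$$
Since $Z^2\le N$, this is at most $N(C-\gamma_0Y)$. A second-order expansion of $Y^p$ now gives
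$$\mathcal L_NY^p\le N(CY^{p-1}-p\gamma_0Y^p),$$
and the first bound follows. ∎

Run the chain from $\mu_N$, with law $\mathbb P$ and expectation $\mathbb E$. Let $T$ be the first time at which both $F\le L+1$ and $Z>\sqrt N$.

**Lemma 5.5.** $\mathbb P(T\le1)\to0$.

*Proof.* Fix $L'>L$, and let $T'\le T$ be the exit time from $\mathcal R_N^{L'}$.

By (4.2), $F(\eta(t))+\Lambda(1-t)$ is a non-negative supermartingale on $[0,1]$. By (4.5), the probability that $F$ exceeds $L'$ by time $1$ is at most $C_0/L'$, where $C_0$ does not depend on $L'$. Also, $\mathbb P(Z(0)>N^{1/4})\to0$ by Theorem 3.1.

For a starting point in $\mathcal R_N^{L'}$ with $Z\le N^{1/4}$, Lemma 5.4 at level $L'$ bounds the mean of $Y^4(T'\wedge1)$ by $CN$. Hence the probability that $T'\le1$ and $Z(T')>\sqrt N$ is $O(1/N)$.

Therefore $\limsup_N\mathbb P(T\le1)\le C_0/L'$. Let $L'\to\infty$. ∎

Fix a smooth $\vartheta:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Define a space-time cutoff and a stopped average by
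$$\zeta(t,\eta)=t(1-t)\,\vartheta(L-F(\eta)),\qquad\langle X\rangle=\mathbb E\int_0^{T\wedge1}X(t,\eta(t))\,dt.$$
Before time $T$, either $\eta\in\mathcal R_N^L$ or $F>L+1$. In the second case, $\zeta$ vanishes at $\eta$ and at all its neighbors. In the first case, with $\hat\zeta=\zeta+1/N$, (5.4) and Taylor's formula give, for integers $q\ge2$,
$$|\Delta\zeta^q|\le\frac CN\hat\zeta^{\,q-1},\qquad|(\partial_t+\mathcal L_N)\zeta^q|\le CZ\hat\zeta^{\,q-2}.\tag{5.5}$$

**Lemma 5.6.** *For integers $p\ge2$ and $q\ge3p$,*
$$\langle\zeta^qZ^p\rangle\le C,\qquad\mathbb E\big[\zeta^q(T\wedge1,\eta(T\wedge1))\big]\le CN^{1-p/2}.$$

*Proof.* We use the product rule
$$\mathcal L_N(f_1f_2)=f_1\mathcal L_Nf_2+f_2\mathcal L_Nf_1+\sum_{\rm jumps}{\rm rate}\cdot\Delta f_1\Delta f_2.\tag{5.6}$$
With Lemma 5.4 and (5.5), it shows that on $\mathcal R_N^L$,
$$(\partial_t+\mathcal L_N)(\zeta^qY^p)\le CN-\gamma_0N\zeta^qY^p+C\sqrt N\,\hat\zeta^{\,q-2}Y^p.$$
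If $\zeta\ge N^{-1/5}$, the last term is at most $CN^{9/10}\zeta^qY^p$. Otherwise it is at most $CN^{1/2-(q-2)/5+p/2}\le CN$. Thus, before time $T$,
$$(\partial_t+\mathcal L_N)(\zeta^qY^p)\le CN-\tfrac12\gamma_0N\zeta^qY^p.$$
Since $\zeta$ vanishes at time zero, Dynkin's formula yields
$$\mathbb E\big[(\zeta^qY^p)(T\wedge1)\big]+\tfrac12\gamma_0N\langle\zeta^qY^p\rangle\le CN.$$
If $\zeta$ is non-zero at time $T\wedge1$, then $T<1$ and $Y\ge\sqrt N/C$ at that time. Both claims follow. ∎

By (4.5), (5.4) and Theorem 3.1(1), $F-G(u)\to0$ in probability. Put $\kappa_q=\int_0^1t^q(1-t)^q\,dt$. Stationarity and Lemma 5.5 give, for bounded continuous $X(u,n)$,
$$\langle\zeta^qX\rangle\longrightarrow\kappa_q\,\Pi\big[\vartheta(L-G)^qX\big].\tag{5.7}$$
For $q\ge6$, Lemma 5.6 provides uniform integrability, so (5.7) extends to continuous $X$ with $|X|\le CZ$. Applying (5.7) to truncations of $Z^p$ also shows that
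$$\Pi\big[Z^p\mathbf 1\{G\le L-1\}\big]<\infty\qquad\text{for all }p\text{ and }L.\tag{5.8}$$

### 5.3. Proof of Proposition 5.2

Let $\mathbf 1_z$ be the unit vector of $\mathbb N^{S_\circ}$ at $z$, and let $\nabla_z^\pm X=X(u,n\pm\mathbf 1_z)-X(u,n)$. Set
$$\mathcal GX=V\cdot\nabla_uX+\sum_z\big\{g_z(u)(1+n_z)\nabla_z^+X+\ell_z(u)n_z\nabla_z^-X\big\}.$$
Suppose $X$ is smooth with compact support in $\Sigma\times\mathbb N^{S_\circ}$. The rates listed in Section 5.1 show that $N^{-1}\mathcal L_NX\to\mathcal GX$ uniformly. Hence $\Pi[\mathcal GX]=0$. By truncation in $n$ and (5.8), this identity extends to
$$X=f(u)\binom nj,\qquad f\in C_c^\infty(\Sigma),\quad j\in\mathbb N^{S_\circ},\quad\binom nj=\prod_z\binom{n_z}{j_z}.$$
Define locally finite measures by $M_j[f]=\Pi[f\binom nj]$. The elementary identities
$$(1+a)\binom a{b-1}=b\binom ab+b\binom a{b-1},\qquad a\binom{a-1}{b-1}=b\binom ab$$
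turn $\Pi[\mathcal GX]=0$ into
$$M_j\big[V\cdot\nabla f+(j\cdot Au)f\big]+\sum_zj_z\,M_{j-\mathbf 1_z}[g_zf]=0.\tag{5.9}$$
Taking $j=0$ and replacing $f$ by $f\circ\Phi_t$ shows that $\pi$ is invariant.

We prove by induction on $|j|$ that $M_j=m^j\pi$, where $m^j=\prod_zm_z^{j_z}$. By invariance and (5.3), the family $(m^j\pi)_j$ also satisfies (5.9). Let $j\ne0$. The induction hypothesis and (5.2) show that the signed measure $D=h^j(M_j-m^j\pi)$ satisfies
$$D[V\cdot\nabla f]=(j\cdot\gamma)D[f].$$
Therefore $D[f\circ\Phi_t]=e^{(j\cdot\gamma)t}D[f]$. The left side is bounded in $t$, because the supports remain in one sublevel set of $G$. Since $j\cdot\gamma>0$, we get $D=0$.

Thus the conditional binomial moments of $n$ given $u$ are $m(u)^j$. These are the moments of the stated product of geometric laws. That law has exponential tails, so its moments determine it. ∎

## 6. Derivation of the Averaged Equation

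In this section $k\ge2$. Our aim is the following.

**Proposition 6.1.** *The law $\pi$ has the form $\phi\,d\nu$, where $\phi$ solves the averaged equation.*

A first integral need not be smooth, so the generator cannot be expanded on it directly. We first prove a uniform Sobolev bound for the localized steady state. This bound lets us pass to the limit with Sobolev test functions.

### 6.1. An energy estimate

Fix $L$, and take $p=k+2$ and $q=5p$. For finitely supported functions on $N^{-1}\mathbb Z^k$, write
$$(f_1,f_2)_N=N^{-k}\sum_vf_1(v)f_2(v),\qquad\|f\|_s^s=N^{-k}\sum_v|f(v)|^s,$$
$$\nabla^N_{xy}f=N\{f(\cdot+e_{xy}/N)-f\},\qquad\|f\|_{1,2}=\|f\|_2+\sum_{x,y}\|\nabla_{xy}^Nf\|_2.$$
Define the leading part of the generator and the localized density by
$$\mathcal M_Nf=N\sum_{x,y}a_{xy}\nabla^N_{xy}f,\qquad\rho_N(v)=N^k\big\langle\zeta^q\,\mathbf 1\{u=v\}\big\rangle.$$
The function $\rho_N$ is supported in $K$.

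**Lemma 6.2.** *We have $\|\rho_N\|_{1,2}\le C$. Moreover, for every finitely supported $f$,*
$$|(\rho_N,\mathcal M_Nf)_N|\le C\|f\|_{1,2}.$$

*Proof.* **Step 1: approximate stationarity.** Dynkin's formula and Lemma 5.6 give
$$\big|\big\langle(\partial_t+\mathcal L_N)(\zeta^qf(u))\big\rangle\big|\le CN^{-k/2}\|f\|_\infty\le C\|f\|_2.\tag{6.1}$$
By (5.1), $|\mathcal L_Nf-\mathcal M_Nf|\le CZ\sum_{x,y}|\nabla^N_{xy}f|$. Put
$$\psi_N(v)=N^k\big\langle Z\hat\zeta^{\,q-2}\,\mathbf 1\{F\le L+1,\ u=v\}\big\rangle\ \ge\ \rho_N(v).$$
Expand the left side of (6.1) by (5.6). Then (5.5) and the Cauchy–Schwarz inequality give
$$|(\rho_N,\mathcal M_Nf)_N|\le C(1+\|\psi_N\|_2)\,\|f\|_{1,2}.\tag{6.2}$$

**Step 2: removal of the fast drift.** As in [14], we multiply the density by the product of the occupations and take $f=\rho_N/w$. By (3.1), the sum $(w,\mathcal M_N(f^2))_N$ telescopes to zero in each direction $e_{xy}$. Hence
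$$(\rho_N,\mathcal M_Nf)_N=-\frac12\sum_{x,y}\big(wa_{xy},(\nabla_{xy}^Nf)^2\big)_N.$$
Near $K$, the functions $w$ and $a_{xy}$ are smooth and bounded below. Also $\|f\|_2\le\|\psi_N\|_2$. Together with (6.2), this gives
$$\|\rho_N\|_{1,2}\le C\|f\|_{1,2}\le C(1+\|\psi_N\|_2).\tag{6.3}$$

**Step 3: closing the estimate.** Let $\omega_N(v)=N^k\langle Z^p\zeta^{q-2p}\mathbf 1\{u=v\}\rangle$. Since $q-2p=3p$, Lemma 5.6 gives $\|\omega_N\|_1\le C$. Observe that
$$\hat\zeta^{\,q-2}\le C\zeta^{q-2}+CN^{2-q},\qquad Z\zeta^{q-2}=(\zeta^q)^{1-1/p}(Z^p\zeta^{q-2p})^{1/p}.$$
Hölder's inequality and $q\ge k+3$ therefore give
$$\psi_N\le C\rho_N^{1-1/p}\omega_N^{1/p}+C\mathbf 1_K.$$
Apply Hölder's inequality again, noting that $2(p-1)/(p-2)=2+2/k$, and then use Lemma 8.3(1):
$$\|\psi_N\|_2\le C\|\rho_N\|_{2+2/k}^{1-1/p}+C\le C\|\rho_N\|_{1,2}^{1-1/p}+C.$$
The exponent is less than one. With (6.3), this bounds both $\|\rho_N\|_{1,2}$ and $\|\psi_N\|_2$. The second claim follows from (6.2). ∎

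### 6.2. Proof of Proposition 6.1

Choose an even function $J\in C_c^\infty(\mathbb R^k)$, $J\ge0$, whose integer translates sum to one. For example, convolve the indicator of $[-\frac12,\frac12]^k$ with an even mollifier. For any kernel $P$, write $P_N=N^kP(N\,\cdot)$.

**Step 1: regularity of $\pi$.** Let $\tilde\rho_N(u)=\sum_v\rho_N(v)J(N(v-u))$. By Lemma 6.2 and Jensen's inequality, these functions are bounded in $L^2$. By Lemma 8.3(3), applied to the derivatives of $J$, they are bounded in $W^{1,2}$.

By (5.7), they converge as distributions to $\kappa_q\vartheta(L-G)^q\pi$. Since $L$ is arbitrary, $\pi=\phi\,d\nu$ with $\phi\in W^{1,2}_{\rm loc}(\Sigma)$. Both $\pi$ and $\nu$ are invariant under the flow, so $\phi\in\mathcal F$.

**Step 2: smooth test functions.** Put
$$\mathcal D=\frac12\sum_{x,y}a_{xy}\partial_{xy}^2+B\cdot\nabla.$$
Integration by parts and (3.1) give
$$\mathcal B(\psi,f)=\int\psi\,\mathcal Df\,d\nu\qquad\text{for }\psi\in W^{1,2}_{\rm loc}(\Sigma),\ f\in C_c^2(\Sigma).\tag{6.4}$$
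Let $U=\{G<L-2\}$ and $f\in C_c^\infty(U)$. By (2.1), (5.1) and Taylor's formula,
$$\mathcal L_Nf=N\,V\cdot\nabla f+\frac12\sum_{x,y}a_{xy}\partial_{xy}^2f+B(u,n)\cdot\nabla f+O(Z/N).\tag{6.5}$$

Suppose that $t<T$ and that $f$ is non-zero at $\eta$ or at a neighbor of $\eta$. By (5.4), $\zeta$ takes the same value at $\eta$ and at all its neighbors. Hence, before time $T$,
$$(\partial_t+\mathcal L_N)(\zeta^qf)=\zeta^q\mathcal L_Nf+f\,\partial_t\zeta^q.$$
Without stopping, the time integral of the last term has mean zero by stationarity. By Lemma 5.5, therefore, $\langle f\partial_t\zeta^q\rangle\to0$. The first inequality of (6.1) now gives $\langle\zeta^q\mathcal L_Nf\rangle\to0$.

The drift $B(u,n)$ is affine in $n$. Thus (6.5), (5.7), Proposition 5.2 and (6.4) yield
$$N(\rho_N,V\cdot\nabla f)_N\longrightarrow-\kappa_q\,\mathcal B(\phi,f).\tag{6.6}$$

**Step 3: Sobolev test functions.** For $f\in W_0^{1,2}(U)$, extended by zero, define
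$$I_N(f)=N\big(\rho_N,(V\cdot\nabla f)*J_N\big)_N.$$
Since $J$ is even, convolution with $J_N$ changes a smooth function by $O(N^{-2})$. By (6.6), $I_N(f)\to-\kappa_q\mathcal B(\phi,f)$ for $f\in C_c^\infty(U)$. We claim that
$$|I_N(f)|\le C\|f\|_{W^{1,2}}\qquad\text{for all }f\in W_0^{1,2}(U).\tag{6.7}$$
Put $f^N=f*J_N$, and split $N(V\cdot\nabla f)*J_N$ into three terms:
$$\mathcal M_Nf^N\;+\;N\big\{(V\cdot\nabla f)*J_N-V\cdot\nabla f^N\big\}\;-\;\big\{\mathcal M_Nf^N-N\,V\cdot\nabla f^N\big\}.$$
We bound the pairing of each term with $\rho_N$ by $C\|f\|_{W^{1,2}}$.

- For the first term, note that
$$\nabla^N_{xy}f^N=\int_0^1(\partial_{xy}f*J_N)(\cdot+se_{xy}/N)\,ds.$$
Lemma 8.3(2) gives $\|f^N\|_{1,2}\le C\|f\|_{W^{1,2}}$, and Lemma 6.2 applies.

- The second term is bounded pointwise by $C|\nabla f|*J_N$, because $V$ is Lipschitz. Use Lemma 8.3(2) and $\|\rho_N\|_2\le C$.

- The third term equals $N\sum_{x,y}a_{xy}\,(\partial_{xy}f*P^{xy}_N)$, where
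$$P^{xy}=\int_0^1J(\cdot+se_{xy})\,ds-J.$$
Its pairing with $\rho_N$ is
$$\sum_{x,y}\int\partial_{xy}f(u)\;N\sum_v(\rho_Na_{xy})(v)\,P^{xy}(N(v-u))\,du.$$
The integer translates of $P^{xy}$ sum to zero, and $\|\rho_Na_{xy}\|_{1,2}\le C$. Hence Lemma 8.3(3) gives the bound.

This proves (6.7).

The functional $\mathcal B(\phi,\cdot)$ is also bounded on $W_0^{1,2}(U)$. By density, $I_N(f)\to-\kappa_q\mathcal B(\phi,f)$ on this whole space. Any $f\in\mathcal F_c$ belongs to $W_0^{1,2}(U)$ for large $L$, and it satisfies $I_N(f)=0$ for every $N$. Therefore $\mathcal B(\phi,f)=0$. ∎

## 7. Uniqueness of the Limit

It remains to show that the averaged equation determines $\phi$. The equation carries no boundary condition. The continuum form of (4.2) shows that none is needed.

**Proposition 7.1.** *Let $k\ge2$. The averaged equation has at most one solution, and any solution is positive almost everywhere.*

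### 7.1. Preliminary lemmas

**Lemma 7.2.** *With $|m|=\sum_zm_z$,*
$$B\cdot\nabla G=\Lambda-\gamma\cdot m-\sum_{x\in S_\star}\frac{c_xg_x}{u_x}-c_o\frac{d}{dt}\frac{|m|}{u_o},\tag{7.1}$$
*where the derivative is along the flow. If $\psi\in\mathcal F$ and $\chi\in C^2(\mathbb R)$ vanishes for large arguments, then*
$$\mathcal B(\psi,\chi(G))=\int\psi\,\big\{\chi'(G)(\Lambda-\gamma\cdot m)+\chi''(G)\Gamma(G,G)\big\}\,d\nu.\tag{7.2}$$

*Proof.* The derivative of $G$ in the direction $e_x$ is $c_o/u_o-c_x/u_x$. Hence
$$B\cdot\nabla G=-\sum_{x\in S_\star}\frac{c_xB_x}{u_x}+\frac{c_o}{u_o}\sum_{x\in S_\star}B_x.$$
We have $\sum_xc_xA_{xz}=\gamma_z$ and $\sum_xc_xA_{xo}=0$. So the first sum gives the first three terms of (7.1). For the second sum, skew-symmetry and (5.3) give
$$\sum_{x\in S_\star}B_x=-\sum_{z\in S_\circ}\{g_z+(Au)_zm_z\}+(Au)_o|m|=-u_o\frac d{dt}\frac{|m|}{u_o}.$$
This proves (7.1). Next,
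$$\frac12\sum_{x,y}a_{xy}\partial_{xy}^2G=\frac12\sum_{x\in S_\star}\frac{c_x}{u_x}(g_x+\ell_x)=\sum_{x\in S_\star}\frac{c_xg_x}{u_x}+\frac12\frac d{dt}\sum_{x\in S_\star}\frac{c_x}{u_x}.$$
Thus $\mathcal DG=\Lambda-\gamma\cdot m+\dot R$, where $R$ and $\dot R$ are continuous. The signed measure $\psi\chi'(G)\,d\nu$ is flow-invariant and has compact support, so $\dot R$ integrates to zero against it. Now (7.2) follows from (6.4) and the chain rule. ∎

Let $\chi_L=\vartheta(2-G/L)\in\mathcal F_c$. This function equals one on $\{G\le L\}$ and zero on $\{G\ge2L\}$. The test functions used below are first integrals, by the product and chain rules.

**Lemma 7.3.** *Let $0\le\psi\in\mathcal F$, and suppose that $\mathcal B(\psi,f)=0$ for all bounded $f\in\mathcal F_c$. Then either $\psi=0$ almost everywhere or $\psi>0$ almost everywhere.*

*Proof.* We use Moser's logarithmic test function. Let $f=\chi_L^2/(\psi+\varepsilon)$ and $\xi_\varepsilon=\log(1+\psi/\varepsilon)$. The equation becomes
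$$\int\chi_L^2\,\Gamma(\xi_\varepsilon,\xi_\varepsilon)\,d\nu=\int\Big\{2\chi_L\Gamma(\xi_\varepsilon,\chi_L)+\frac\psi{\psi+\varepsilon}B\cdot\big(\chi_L^2\nabla\xi_\varepsilon-2\chi_L\nabla\chi_L\big)\Big\}\,d\nu.$$
On the support of $\chi_L$, the form $\Gamma$ is uniformly elliptic and $B$ is bounded. Young's inequality therefore bounds $\nabla\xi_\varepsilon$ in $L^2(\{G<L\})$, uniformly in $\varepsilon$.

Suppose $\psi$ vanishes on a set of positive measure. For large $L$, that set meets the convex domain $\{G<L\}$ in positive measure, and every $\xi_\varepsilon$ vanishes on it. Poincaré's inequality then bounds $\xi_\varepsilon$ in $L^2(\{G<L\})$. Letting $\varepsilon\to0$ forces $\psi=0$ there. Since $L$ is arbitrary, $\psi=0$ almost everywhere. ∎

*Proof of Proposition 7.1.* Positivity follows from Lemma 7.3.

Let $\phi$ be a solution. Taking $\chi(s)=((L-s)^+)^3/(3L^2)$ in (7.2) gives
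$$\int_{\{G<L\}}\phi\,\Big\{\Big(1-\frac GL\Big)^2\gamma\cdot m+\frac2L\Big(1-\frac GL\Big)\Gamma(G,G)\Big\}\,d\nu\le\Lambda.$$
Consequently,
$$\int\phi\;\gamma\cdot m\,d\nu\le\Lambda,\qquad\int_{\{G<2L\}}\phi\,\Gamma(G,G)\,d\nu\le4\Lambda L.\tag{7.3}$$

Now let $\phi_1,\phi_2$ be solutions, and put $\psi=\phi_1-\phi_2$. We have $\psi^+\in\mathcal F$ and $0\le\psi^+\le\phi_1$. Hence (7.2) and (7.3) give
$$\mathcal B(\psi^+,\chi_L)\longrightarrow0\qquad\text{as }L\to\infty.\tag{7.4}$$

For bounded $f\in\mathcal F_c$, test the equation for $\psi$ against $f\theta_\varepsilon$, where $\theta_\varepsilon=\min(\psi^+/\varepsilon,1)$. This gives
$$\int\theta_\varepsilon\{\psi B\cdot\nabla f-\Gamma(\psi,f)\}\,d\nu=\frac1\varepsilon\int_{\{0<\psi<\varepsilon\}}f\,\{\Gamma(\psi,\psi)-\psi B\cdot\nabla\psi\}\,d\nu.$$
As $\varepsilon\to0$, the term containing $B\cdot\nabla\psi$ tends to zero by dominated convergence. Therefore
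$$\mathcal B(\psi^+,f)=\lim_{\varepsilon\to0}\frac1\varepsilon\int_{\{0<\psi<\varepsilon\}}f\,\Gamma(\psi,\psi)\,d\nu.$$
It follows that $|\mathcal B(\psi^+,f)|\le\|f\|_\infty\,\mathcal B(\psi^+,\chi_L)$ once $\chi_L=1$ on the support of $f$. By (7.4), $\mathcal B(\psi^+,f)=0$.

Lemma 7.3 now shows that either $\psi\le0$ almost everywhere or $\psi>0$ almost everywhere. Since $\int\psi\,d\nu=0$, we conclude that $\psi=0$. ∎

### 7.2. Proof of the main results

*Proof of Theorem 3.4.* The laws of $(u,n)$ are tight, and $u$ differs from $(\eta_x/N)_{x\in S_\star}$ by $|n|/N$, which tends to zero in probability. Proposition 5.2 identifies the conditional law of $n$ at every limit point. If $k=0$, this determines the limit. If $k\ge2$, Propositions 6.1 and 7.1 show that the averaged equation has exactly one solution, and that it gives the law of $u$ at every limit point. ∎

*Proof of Corollary 3.5.* (1) Here $\gamma_z=r(z,o)-r(o,z)$, and (3.2) gives $m_z=r(o,z)/\gamma_z$. Fatou's lemma gives $\liminf_N\mu_N[\eta_z]\ge m_z$ for each $z$. On the other hand, Theorem 3.1 gives
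$$\sum_z\gamma_z\mu_N[\eta_z]\le\lambda_o=\sum_z\gamma_zm_z.$$
So every mean converges.

(2) By (2.2), the only zero of $V$ in $\Sigma$ is $c$, which is the minimum of the strictly convex function $G$. Every level set above this minimum is a closed curve without equilibria, and hence a periodic orbit. Thus $\phi=\varphi(G)$, where $\varphi$ is locally absolutely continuous on $(G(c),\infty)$.

Since $\nu$ is invariant, its conditional law on each level curve is the time average. Testing against smooth functions of $G$ therefore gives
$$\varphi'(s)\,[\Gamma(G,G)]_s=\varphi(s)\,[B\cdot\nabla G]_s$$
for almost every $s$. The last term of (7.1) has time average zero, and the formula follows.

(3) Put $\theta(u)=m_z(u)/(1+m_z(u))$, so that $\Pi(n_z\ge j)=\pi[\theta^j]$. If $n_z$ is geometric, then $\pi[\theta^2]=\pi[\theta]^2$. Since $\theta$ is continuous and $\pi$ has full support, $\theta$ is constant. Then (5.3) gives $g_z=\theta\ell_z$ on $\Sigma$. This means that $r(x,z)=\theta\,r(z,x)$ for all $x\in S_\star$.

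Conversely, suppose this relation holds for a constant $\theta$. Then $\theta<1$, because $(Ac)_z<0$, and $g_z=-\frac\theta{1-\theta}(Au)_z$. Formula (3.2) gives $m_z\equiv\theta/(1-\theta)$, so $n_z$ is geometric. ∎

## 8. Appendix

### 8.1. Two results on linear inequalities

**Lemma 8.1 (Tucker [16]).** *For every real skew-symmetric matrix $A$, there is a probability vector $c$ such that $Ac\le0$ and every coordinate of $c-Ac$ is positive.*

**Lemma 8.2 (Hoffman [12]).** *There is a constant $C=C(A)$ such that every probability vector $u$ satisfies*
$$\operatorname{dist}(u,\mathcal K)\le C\max_y\big((Au)_y\big)^+.$$

### 8.2. Lattice interpolation

**Lemma 8.3.** *In the notation of Section 6, the following hold with constants independent of $N$.*

1. *For every finitely supported lattice function $f$, $\|f\|_{2+2/k}\le C\|f\|_{1,2}$.*
2. *For $f\in L^2(\mathbb R^k)$ and $b\in\mathbb R^k$, $\|(f*J_N)(\cdot+b)\|_2\le\|f\|_{L^2}$.*
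3. *Let $P$ be bounded and compactly supported, with integer translates summing to zero. For every finitely supported lattice function $f$,*
$$\Big\|N\sum_vf(v)P(N(v-\cdot))\Big\|_{L^2}\le C\|f\|_{1,2}.$$

*Proof.* The directions $e_{ox}$ are the coordinate directions, so $\|f\|_{1,2}$ controls all nearest-neighbor differences.

For (1), apply the Sobolev embedding $W^{1,2}(\mathbb R^k)\subset L^{2+2/k}(\mathbb R^k)$ to the multilinear interpolation of $f$.

For (2), use $|f*J_N|^2\le f^2*J_N$, sum over the lattice, and recall that the integer translates of $J$ sum to one.

For (3), fix $u$ and subtract from $f$ its value at a lattice point nearest to $u$. This does not change the sum. The expression at $u$ is therefore bounded by $C\sum_{x,y}\sum_{|v-u|\le C/N}|\nabla^N_{xy}f(v)|$. Squaring and integrating proves the claim. ∎
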